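\documentclass[11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\mathrm e}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}

\title[Two-weight inequalities for the maximal Fock projection]
{Two-Weight Inequalities for the Maximal Fock Projection:
Boundedness and Compactness for Arbitrary Weights}
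\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the pairs of weights, and more generally of measures, for which the maximal Fock projection on \(\C\) is bounded from \(L^p\) to \(L^q\), where \(1<p\le q<\infty\). No radial symmetry, doubling, or regularity is assumed. The operator is bounded exactly when it and its adjoint are bounded on the moduli of the reproducing kernels. For weights, it is compact exactly when the two testing ratios vanish at infinity. When \(p<q\), boundedness is equivalent to one explicit inequality between kernel norms, expressed by a Legendre transform. The testing theorem is special to the plane: it fails on \(\C^n\) for every \(n\ge2\). The proof attaches a random walk to a pair of extremal functions and shows that three steps of this walk close up with probability bounded below. The boundedness results carry over to the Berezin transform, the planar heat kernel, and the two-dimensional Laplace transform.
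\end{abstract}

\maketitle

%================================================
\section{Introduction and main results}
%================================================

\subsection{Weighted estimates in the Fock-space setting}

For \(t>0\), let
\[
d\lambda_t(w):=\frac t\pi\e^{-t\abs w^2}\,dA(w),
\qquad
K_t(z,w):=\e^{tz\overline w}.
\]
The Fock projection \(P_t\) is the integral operator with kernel \(K_t\) on \(L^2(\lambda_t)\). Most of its \(L^p\) theory is obtained from the maximal Fock projection
\[
P_t^+f(z):=\int_\C\abs{K_t(z,w)}f(w)\,d\lambda_t(w);
\]
see \cite{Zhu}. Fang and Tien \cite{FT} recently determined when these operators are bounded or compact between mixed-norm spaces with the Gaussian weights \(\e^{-\alpha\abs z^2/2}\) and \(\e^{-\beta\abs z^2/2}\). Their answer is governed by the sign of
\[
\Delta(t;\alpha,\beta)=t^2-2\beta t+\alpha\beta .
\]

Behind this classification lies the two-weight problem: for which weights \(u\) and \(v\) is
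\begin{equation}\label{eq:problem}
P_t^+:L^p(v\,d\lambda_t)\longrightarrow L^q(u\,d\lambda_t)
\end{equation}
bounded, or compact? The question reaches beyond Fock spaces. Up to dilations and multiplication operators, \(P_t^+\) is the Berezin transform, the heat operator of the plane, and the Laplace transform in two variables.

We solve this problem for \(1<p\le q<\infty\). The answer is a reproducing kernel thesis, valid for all weights. For \(p<q\) it reduces to an inequality between two convex functions, of which \(\Delta\le0\) is the quadratic case.

\subsection{Two-weight setting and main results}

For a positive Borel measure \(\sigma\) on \(\C\) and \(a\in\C\), set
\[
P_{t,\sigma}^+f(z):=\int_\C\abs{K_t(z,w)}f(w)\,d\sigma(w),
\qquad
e_a(w):=\abs{K_t(w,a)}.
\]
A \emph{weight} is a measurable function that is positive and finite almost everywhere. If \(d\sigma=v^{1-p'}d\lambda_t\) and \(d\mu=u\,d\lambda_t\), multiplication by \(v^{1-p'}\) identifies \eqref{eq:problem} isometrically with
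\[
P_{t,\sigma}^+:L^p(\sigma)\longrightarrow L^q(\mu).
\]
The adjoint of this operator is \(P^+_{t,\mu}:L^{q'}(\mu)\to L^{p'}(\sigma)\).

A nonzero measure is \emph{admissible} if it integrates every \(e_a\). It is \emph{nondegenerate} if it gives positive mass to every open half-plane. Measures arising from weights are nondegenerate, and for them admissibility is necessary for boundedness (Lemma~\ref{lem:nondegenerate}). Thus the hypotheses below impose no restriction on problem \eqref{eq:problem}.

For admissible \(\sigma\) and \(\mu\), define the testing ratios
\[
\tau(a):=\frac{\norm{P^+_{t,\sigma}e_a}_{L^q(\mu)}}{\norm{e_a}_{L^p(\sigma)}},
\qquad
\widetilde\tau(a):=\frac{\norm{P^+_{t,\mu}e_a}_{L^{p'}(\sigma)}}{\norm{e_a}_{L^{q'}(\mu)}},
\]
and put
\[
\mathfrak T:=\sup_{a\in\C}\max\{\tau(a),\widetilde\tau(a)\}.
\]

\begin{theorem}[Boundedness classification]\label{thm:bounded}
Let \(t>0\) and \(1<p\le q<\infty\), and let \(\sigma,\mu\) be admissible measures on \(\C\). Then \(P^+_{t,\sigma}:L^p(\sigma)\to L^q(\mu)\) is bounded if and only if \(\mathfrak T<\infty\). Moreover,
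\[
\mathfrak T\le\norm{P^+_{t,\sigma}}_{L^p(\sigma)\to L^q(\mu)}\le C_{p,q}\,\mathfrak T .
\]
\end{theorem}

\begin{theorem}[Explicit classification for \(p<q\)]\label{thm:explicit}
Let \(t>0\) and \(1<p<q<\infty\), and let \(\sigma,\mu\) be nonzero locally finite measures on \(\C\). Then \(P^+_{t,\sigma}:L^p(\sigma)\to L^q(\mu)\) is bounded if and only if there is \(0<C_0<\infty\) such that
\begin{equation}\label{eq:legendre}
\norm{e_a}_{L^{p'}(\sigma)}
\le C_0\sup_{b\in\C}\frac{\abs{K_t(a,b)}}{\norm{e_b}_{L^q(\mu)}},
\qquad a\in\C,
\end{equation}
where both sides take values in \([0,\infty]\). The operator norm is comparable to the least such \(C_0\), with constants depending only on \(p\) and \(q\).
\end{theorem}

\begin{theorem}[Compactness classification]\label{thm:compact}
Let \(t>0\) and \(1<p\le q<\infty\), and let \(\sigma,\mu\) be admissible and nondegenerate. Then \(P^+_{t,\sigma}:L^p(\sigma)\to L^q(\mu)\) is compact if and only if
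\[
\lim_{\abs a\to\infty}\tau(a)=\lim_{\abs a\to\infty}\widetilde\tau(a)=0 .
\]
\end{theorem}

Two restrictions here cannot be removed. Theorem~\ref{thm:bounded} is false on \(\C^n\) for \(n\ge2\), and Theorem~\ref{thm:explicit} is false for \(p=q\); see Proposition~\ref{prop:sharp}.

\subsection{Relation with previous work and contributions}

For the Gaussian weights of \cite{FT} with \(\alpha<2t\), the two sides of \eqref{eq:legendre} are constant multiples of
\[
\exp\Bigl(\frac{t^2\abs a^2}{2(2t-\alpha)}\Bigr)
\qquad\text{and}\qquad
\exp\Bigl(\frac{\beta\abs a^2}2\Bigr).
\]
Thus \eqref{eq:legendre} becomes \(\Delta(t;\alpha,\beta)\le0\). Exponential packets appear in \cite{FT} as one of several families that give necessary conditions. Theorem~\ref{thm:bounded} says that, on the \(L^p\)-to-\(L^q\) scale with \(p\le q\), exponentials detect every obstruction for every pair of weights.

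The one-weight problem was solved by Isralowitz \cite{Is}: for the Fock projection, and for convolution with a Gaussian, the criterion is the \(A_p\) condition on cubes of a fixed size. The two-weight inequalities behind Sarason's problem on the Fock space involve moduli of entire functions, and are settled by a rigidity property of such symbols \cite{CPZ,Is}. We know of no earlier characterization for general pairs of weights, even for \(p=q=2\).

Two-weight testing theorems for positive integral operators originate with Sawyer \cite{S2}. They hold for potential-type kernels on quasi-metric spaces \cite{Ka} and, by work of Aleman, Pott, and Reguera \cite{APR}, for the maximal Bergman projection. Theorem~\ref{thm:bounded} is the Fock-space counterpart of the last result, but the dyadic methods of those papers do not apply to the Gaussian.

For the Laplace transform in one variable, Bloom \cite{Bl} obtained a characterization when one weight is doubling. In two variables, Rakotondratsimba \cite{Ra} gave necessary conditions and sufficient conditions, which agree for a class of weights. Our results need no such assumptions. The closest analogue of the difference between \(p=q\) and \(p<q\) is found in Sawyer's theorem on the two-dimensional Hardy operator \cite{S1} and its refinement for \(p<q\) by Stepanov and Ushakova \cite{SU}.

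We do not treat mixed norms or the range \(q<p\). For the analytic projection \(P_t\), our conditions are sufficient but, for general measures, not necessary; see Remark~\ref{rem:fourier}.

\subsection{Main difficulties and proof strategy}

In the one-weight problem, the masses of adjacent unit squares are comparable, so Gaussian decay makes the operator essentially local. With two weights, the dominant interactions can occur at arbitrarily large distances, between thin sets of arbitrary orientation. The kernel changes by an unbounded factor when the distance is doubled, so it has no evident dyadic model. Without radial symmetry there is also no reduction to one variable.

We work instead with extremal functions \(f,g\) of a truncated operator. The measure \(\abs{K_t(z,w)}f(w)g(z)\,d\sigma(w)\,d\mu(z)\) defines a random walk that alternates between the two variables. Our main result about this walk, Theorem~\ref{thm:closing}, says that with probability bounded below, the endpoints of a three-step path interact almost as strongly as the endpoints of its first or its last step. This is where the dimension matters. We then find a set that the walk has a definite probability of not leaving, and on which an extremal function is comparable to an exponential. That set produces the test function.

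The use of extremal functions goes back to Gagliardo's converse of the Schur test \cite{Ga}. Lemma~\ref{lem:center} combines Rado's centerpoint theorem with the double-sampling argument of Vapnik and Chervonenkis; see \cite[Chapters~1 and~10]{Ma}. Theorem~\ref{thm:closing} is related in spirit to results on dense spots in geometric incidence graphs, such as \cite{HMST}, although we do not use them.

Section~\ref{sec:prelim} introduces the random walk and proves two lemmas on half-planes. Section~\ref{sec:closing} proves the closing theorem. Theorems~\ref{thm:bounded} and~\ref{thm:explicit} are proved in Section~\ref{sec:bounded}, and Theorem~\ref{thm:compact} in Section~\ref{sec:compact}. Section~\ref{sec:transfer} contains the applications and counterexamples.

\medskip
\noindent\textbf{Notation and conventions.}
After a dilation of both variables we may assume \(t=1\). We identify \(\C\) with \(\R^2\) and write
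\[
T_\sigma f(x):=\int\e^{x\cdot y}f(y)\,d\sigma(y),
\qquad
e_a(y)=\e^{a\cdot y}.
\]
The first and second coordinates of a point \(x\) are \(s(x)\) and \(h(x)\). By \emph{duality} we mean the substitution \((\sigma,\mu,p,q)\mapsto(\mu,\sigma,q',p')\), which preserves the operator norm and exchanges \(\tau\) with \(\widetilde\tau\). Constants implicit in \(\lesssim\) and \(\asymp\) depend only on \(p\) and \(q\).

%================================================
\section{Preliminaries and auxiliary estimates}\label{sec:prelim}
%================================================

\subsection{Kernel norms}

\begin{lemma}\label{lem:nondegenerate}
Let \(\mu\) be \(\sigma\)-finite and nondegenerate. For each \(R>0\) there are a set \(E\) of finite measure and \(c>0\) such that
\[
T_\mu\chi_E(y)\ge c\,\e^{R\abs y},\qquad y\in\R^2 .
\]
Consequently, if \(\sigma\) and \(\mu\) are \(\sigma\)-finite and nondegenerate and \(T_\sigma:L^p(\sigma)\to L^q(\mu)\) is bounded, then both measures are admissible.
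\end{lemma}

\begin{proof}
For each unit vector \(\omega\), the half-plane \(\{x\cdot\omega>R+1\}\) contains a bounded set of finite positive measure. On that set, \(x\cdot\omega'>R\) for all \(\omega'\) near \(\omega\). By compactness of the circle, a finite union of these sets serves as \(E\). If the adjoint \(T_\mu\) is bounded, it follows that \(\e^{R\abs y}\in L^{p'}(\sigma)\) for all \(R\). Duality gives the assertion for \(\mu\).
\end{proof}

Put
\[
\varphi(a):=\log\norm{e_a}_{L^{p'}(\sigma)},
\qquad
\psi(b):=\log\norm{e_b}_{L^q(\mu)},
\qquad
\psi^*(a):=\sup_b\,\bigl(a\cdot b-\psi(b)\bigr).
\]
These functions are convex, and \eqref{eq:legendre} states that \(\varphi\le\psi^*+\log C_0\).

\begin{lemma}\label{lem:legendre}
Let \(\sigma\) be admissible and \(\mu\ne0\). If \(\tau\le C_0\) on \(\R^2\), then \(\varphi\le\psi^*+\log C_0\).
\end{lemma}

\begin{proof}
Fix \(a\), and let \(b\) be the barycenter of \(e_a^{p'}\sigma\). Jensen's inequality gives
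\[
T_\sigma e_{(p'-1)a}(x)=\int\e^{(x-a)\cdot y}e_a(y)^{p'}\,d\sigma(y)
\ge\e^{p'\varphi(a)+(x-a)\cdot b}.
\]
Since \(\norm{e_{(p'-1)a}}_{L^p(\sigma)}=\e^{(p'-1)\varphi(a)}\), we obtain \(\varphi(a)+\psi(b)-a\cdot b\le\log C_0\).
\end{proof}

\subsection{Gibbs couplings and random trees}

\begin{definition}
A \emph{Gibbs coupling} is a probability measure on \(\R^2\times\R^2\) of the form
\[
d\gamma(x,y)=\e^{x\cdot y}\,d\nu_1(x)\,d\nu_2(y),
\]
where \(\nu_1,\nu_2\) are finite measures with compact support.
\end{definition}

For all \(x,y\in\R^2\), put
\[
\Phi(x):=\log\int\e^{x\cdot y}d\nu_2(y),\qquad
\Psi(y):=\log\int\e^{x\cdot y}d\nu_1(x),
\]
\[
I(x,y):=x\cdot y-\Phi(x)-\Psi(y).
\]
The function \(I\) is concave in each variable. The differences \(I(\cdot,y)-I(\cdot,y')\) and \(I(x,\cdot)-I(x',\cdot)\) are affine, with gradients \(y-y'\) and \(x-x'\).

The marginals of \(\gamma\) are \(\gamma_1=\e^\Phi\nu_1\) and \(\gamma_2=\e^\Psi\nu_2\). Its conditional laws are
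\[
\rho_x:=\e^{I(x,\cdot)}\gamma_2,
\qquad
\rho^y:=\e^{I(\cdot,y)}\gamma_1 .
\]
These are probability measures for \emph{all} \(x,y\in\R^2\), including points outside the supports. Hence Markov's inequality gives
\begin{equation}\label{eq:markov}
\rho^y\{x:I(x,v)-I(x,y)\ge c\}\le\e^{-c},
\qquad
\rho_x\{y:I(u,y)-I(x,y)\ge c\}\le\e^{-c}
\end{equation}
for all \(u,v\in\R^2\) and \(c\in\R\).

Consider a finite tree whose vertices are alternately of type \(x\) and of type \(y\). The corresponding \emph{random tree} assigns a point of \(\R^2\) to each vertex. Its law has density \(\prod_{\text{edges}}\e^{I(x,y)}\) with respect to the product of copies of \(\gamma_1\) and \(\gamma_2\).

Every edge has law \(\gamma\), and every subtree is again a random tree. Parts separated by a vertex are conditionally independent given that vertex. A new vertex \emph{attached} to \(x\), or to \(y\), has conditional law \(\rho_x\), or \(\rho^y\), given the old tree.

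We shall often use the following rank inequality. If \(\rho\) is a finitely supported probability measure, \(A\) is a set, and \(U\) is a real function, then
\begin{equation}\label{eq:rank}
\rho\bigl\{u\in A:\ \rho\{u'\in A:U(u')\ge U(u)\}\le\delta\bigr\}\le\delta .
\end{equation}
To see this, take an atom in the set on the left at which \(U\) is smallest.

\subsection{Two lemmas on half-planes}

A \emph{lower half-plane} is a set \(\{\ell\ge0\}\), where \(\ell\) is affine and nonincreasing in the second coordinate.

\begin{lemma}\label{lem:planar}
Let \(\rho\) be a finitely supported probability measure on \(\R^2\), let \(a\in\R\), and let \(0<\eta\le\theta\). Let \(S\) be the set of atoms \(x\) with \(s(x)\le a\) that lie in two lower half-planes \(H_x,H_x'\) satisfying
\[
\rho(H_x')\le\eta<\rho(H_x\cap\{s\ge a\}),
\qquad
\rho(H_x)\le\theta .
\]
Then \(\rho(S)\le4\theta\).
\end{lemma}

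\begin{proof}
Let \(x,u\in S\) with \(s(x)\le s(u)\). We claim that \(u\in H_x\) or \(x\in H_u'\). By comparing masses, we find \(z\in H_x\setminus H_u'\) with \(s(z)\ge a\). Choose \(w\) on the segment \([x,z]\subset H_x\) with \(s(w)=s(u)\). If \(h(u)\le h(w)\), then \(u\in H_x\). Otherwise \(w\in H_u'\). The complement of \(H_u'\) is convex and contains \(z\), so in this case \(x\in H_u'\).

Summing over all such pairs gives \(\frac12\rho(S)^2\le(\theta+\eta)\rho(S)\).
\end{proof}

The centerpoint theorem \cite[Theorem~1.4.2]{Ma} states that, given \(n\) points of the plane, there is a point such that every closed half-plane containing it contains at least \(n/3\) of them. Points are counted with multiplicity. For \(\mathbf x=(x_1,\dots,x_7)\), let \(\overline{\mathbf x}\) be the lexicographically smallest centerpoint. This is a semialgebraic, hence Borel, function of \(\mathbf x\).

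\begin{lemma}\label{lem:center}
For each \(\varepsilon>0\) there is \(M>0\) with the following property. For every Gibbs coupling and every \(y\), if \(x_1,\dots,x_7\) are independent with law \(\rho^y\), then
\begin{equation}\label{eq:center}
\sup_{v\in\R^2}I(\overline{\mathbf x},v)\le I(\overline{\mathbf x},y)+M
\end{equation}
with probability at least \(1-\varepsilon\).
\end{lemma}

\begin{proof}
Let \(n\ge14\) and \(M=\log(2n)\), and extend the sample to \(n\) independent points. If \eqref{eq:center} fails, then by \eqref{eq:markov} the point \(\overline{\mathbf x}\) lies in a closed half-plane of mass at most \(1/(2n)\). This half-plane contains at least three of the first seven points. With conditional probability at least \(1/2\), it contains none of the others.

Half-planes cut out at most \(n^2\) sets of indices from \(n\) points. By exchangeability, a given set of \(j\) indices, \(3\le j\le7\), is cut out with probability at most \(n^2/\binom n3\). Thus \eqref{eq:center} fails with probability at most \(2^8n^2/\binom n3\), which is less than \(\varepsilon\) for large \(n\).
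\end{proof}

\subsection{Blocks and flat sets}\label{subsec:blocks}

A pair \((A,B)\) of Borel sets is a \emph{\(\kappa\)-block} if \(\gamma(A\times B)>0\) and
\[
\rho_x(B)\ge\kappa\quad(x\in A),
\qquad
\rho^y(A)\ge\kappa\quad(y\in B).
\]
The set \(B\) is \emph{\(M\)-flat} if there is an affine function \(\ell\) with \(\ell\le\Psi\) on \(\R^2\) and \(\Psi\le\ell+M\) on \(B\). Flatness of \(A\) is defined in the same way, using \(\Phi\).

\begin{lemma}\label{lem:prune}
If \(\gamma(A_0\times B_0)>\kappa\bigl(\gamma_1(A_0)+\gamma_2(B_0)\bigr)\), then there is a \(\kappa\)-block \((A,B)\) with \(A\subset A_0\) and \(B\subset B_0\).
\end{lemma}

\begin{proof}
This is the usual deletion of vertices of small degree. Put
\[
A_{j+1}:=\{x\in A_j:\rho_x(B_j)\ge\kappa\},
\qquad
B_{j+1}:=\{y\in B_j:\rho^y(A_j)\ge\kappa\}.
\]
One step removes \(\gamma\)-mass at most \(\kappa\gamma_1(A_j\setminus A_{j+1})+\kappa\gamma_2(B_j\setminus B_{j+1})\). Hence \(A=\bigcap A_j\) and \(B=\bigcap B_j\) satisfy \(\gamma(A\times B)>0\), and they form a \(\kappa\)-block.
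\end{proof}

The normalized restriction \(\gamma'\) of \(\gamma\) to a \(\kappa\)-block \((A,B)\) is again a Gibbs coupling. Up to additive constants, its functions are
\[
\Phi'(x)=\Phi(x)+\log\rho_x(B),
\qquad
\Psi'(y)=\Psi(y)+\log\rho^y(A).
\]
Its conditional laws are the normalized restrictions of \(\rho_x\) and \(\rho^y\). This has three consequences.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item A \(\kappa'\)-block of \(\gamma'\), which we always take inside \(A\times B\), is a \(\kappa\kappa'\)-block of \(\gamma\).
\item A subset of \(A\) or \(B\) that is \(M\)-flat for \(\gamma'\) is \((M+\log\frac1\kappa)\)-flat for \(\gamma\).
\item For \(y,y'\in B\), the quantities \(I(x,y')-I(x,y)\) formed from \(\gamma\) and from \(\gamma'\) differ by at most \(\log\frac1\kappa\).
\end{enumerate}

%================================================
\section{A closing theorem for planar Gibbs couplings}\label{sec:closing}
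%================================================

Let \(x',y,x,y'\) be a random path, with the vertices listed in order. We say that \(\gamma\) is \emph{\(K\)-closing in \(y\)} if
\[
\PP\bigl[I(x',y')\ge I(x',y)-K\bigr]\ge1/K,
\]
and \emph{\(K\)-closing in \(x\)} if
\[
\PP\bigl[I(x',y')\ge I(x,y')-K\bigr]\ge1/K.
\]

\begin{theorem}[Closing theorem]\label{thm:closing}
There is an absolute constant \(K_0\) such that every Gibbs coupling is \(K_0\)-closing in \(x\) or in \(y\).
\end{theorem}

The proof is by contradiction and occupies this section.

\subsection{The contradiction hypothesis}

Suppose that for each \(n\) some coupling is \(n\)-closing in neither variable. Push its measures \(\nu_1,\nu_2\) onto a fine finite grid and renormalize. This changes \(I\), and the density of the random path, by arbitrarily small amounts. We therefore obtain a sequence of \emph{finitely supported} Gibbs couplings along which both
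\[
I(x',y)-I(x',y')\qquad\text{and}\qquad I(x,y')-I(x',y')
\]
tend to \(+\infty\) in probability. We fix this sequence and suppress its index.

An event is \emph{negligible} if its probability tends to zero. A statement \emph{holds on} an event \(E\) if the part of \(E\) where it fails is negligible. We write \(U\ll V\) on \(E\) if, for each fixed \(K\), the inequality \(V-U\ge K\) holds on \(E\). Thus every path \(x',y,x,y'\) in a random tree satisfies, on every event,
\begin{equation}\label{eq:N}
I(x',y')\ll I(x',y)
\qquad\text{and}\qquad
I(x',y')\ll I(x,y').
\end{equation}

We shall attach auxiliary vertices with prescribed properties, using the following principle. Let \(E\) be an event of a random tree. Attach one vertex, and let \(F\) be an event of the enlarged tree such that
\begin{equation}\label{eq:attach}
\PP\bigl[E\cap\{\PP(F\mid\text{old tree})\le\delta\}\bigr]\le2\delta
\qquad\text{for all }\delta>0 .
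\end{equation}
Every event \(E'\subset E\) of the old tree then satisfies \(\PP(E')\le2\delta+\delta^{-1}\PP(E'\cap F)\). Hence a statement about the old tree that holds on \(E\cap F\) also holds on \(E\). In particular, if \(E\cap F\) is negligible, so is \(E\). In this situation we say that the vertex \emph{may be attached so that} \(F\) occurs.

The case we need is the following. Let \((x,y)\) be an edge that belongs, whenever \(E\) occurs, to a fixed set \(\Omega\) of pairs. Let \(U\) be a real function on pairs, and attach \(v\) to \(x\). By \eqref{eq:rank} applied to \(\rho_x\), condition \eqref{eq:attach} holds for
\[
F=\{(x,v)\in\Omega,\ U(x,v)\ge U(x,y)\}.
\]
It also holds for any event with at least half the conditional probability of this one. The same is true for vertices attached to \(y\).

\subsection{Orientation of the edges}

\begin{lemma}\label{lem:orientation}
After reflections in the coordinate axes, there are sets \(\Omega\) with \(\gamma(\Omega)\ge1/4\) such that, for a random path \(x',y,x,y'\), the inequality
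\[
(x'-x)\cdot(y'-y)\ge0
\]
holds on the event
\begin{equation}\label{eq:outward}
(x,y)\in\Omega,\qquad s(x')\ge s(x),\qquad h(y')\ge h(y).
\end{equation}
\end{lemma}

\begin{proof}
For each pair \((x,y)\), at least half of the \(\rho^y\)-mass of \(\{u:I(u,y)\ge I(x,y)\}\) lies in one of the half-planes \(\{s\le s(x)\}\), \(\{s\ge s(x)\}\). Likewise, at least half of the \(\rho_x\)-mass of \(\{v:I(x,v)\ge I(x,y)\}\) lies in one of \(\{h\le h(y)\}\), \(\{h\ge h(y)\}\). One of the four combinations occurs on a set \(\Omega\) of measure at least \(1/4\). Applying the same reflection to both variables preserves \(x\cdot y\). We may therefore assume that this combination is \(\{s\le s(x)\}\), \(\{h\le h(y)\}\).

On the event \eqref{eq:outward}, we may now attach \(x''\) to \(y\) and \(y''\) to \(x\) so that
\[
s(x'')\le s(x),\quad I(x'',y)\ge I(x,y),
\qquad
h(y'')\le h(y),\quad I(x,y'')\ge I(x,y).
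\]
Consider
\[
Z(u,v):=(u-x)\cdot(v-y)=I(u,v)+I(x,y)-I(u,y)-I(x,v).
\]
By \eqref{eq:N}, the numbers \(Z(x',y'')\), \(Z(x'',y'')\), and \(Z(x'',y')\) are negative. Choose \(u\in[x'',x']\) with \(s(u)=s(x)\), and \(v\in[y'',y']\) with \(h(v)=h(y)\). Then \(u-x\) is vertical and \(v-y\) is horizontal, so \(Z(u,v)=0\). But \(Z(u,v)\) is a convex combination of \(Z(x',y')\) and the three negative numbers. Hence \(Z(x',y')\ge0\).
\end{proof}

A path satisfying \eqref{eq:outward} is called \emph{outward}. By the lemma and \eqref{eq:N}, on an outward path,
\begin{equation}\label{eq:monotone}
0\ll I(x',y)-I(x',y')\le I(x,y)-I(x,y').
\end{equation}
From now on we use only \eqref{eq:N} and the conclusion of Lemma~\ref{lem:orientation}. Both are preserved if we exchange the variables \(x,y\) and simultaneously the coordinates \(s,h\). We call this operation \emph{transposition}.

\subsection{Outward steps are short}

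The next lemma says that an outward step does not cross vertical or horizontal lines that are chosen independently of it.

\begin{lemma}\label{lem:barrier}
Let \(x',y,x,y'\) be a path in a random tree. The following statements hold on the event that this path is outward.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If the real random variables \(a_1,a_2,\dots\) are conditionally independent of \(x\) given \(y'\), then
\[
a_j\notin[s(x),s(x')]\qquad\text{for all } j\le I(x',y)-I(x',y').
\]
\item If \(b_1,b_2,\dots\) are conditionally independent of \(y\) given \(x'\), then
\[
b_j\notin[h(y),h(y')]\qquad\text{for all } j\le I(x,y')-I(x',y').
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By transposition it suffices to prove (a). Put
\[
D(u):=I(u,y)-I(u,y'),\qquad r:=D(x'),\qquad m:=D(x),\qquad\rho:=\rho^{y'}.
\]
Then \(\rho=\e^{-D}\rho^y\), and \(0\ll r\le m\) by \eqref{eq:monotone}. Since \(h(y)\le h(y')\), each set \(\{D\ge c\}\) is a lower half-plane. Its \(\rho\)-mass is at most \(\e^{-c}\).

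\smallskip
\noindent\emph{Step 1. A small half-plane at \(x\).}
Let \(d\) be the least \(\rho\)-mass of a lower half-plane containing \(x\). We claim that
\begin{equation}\label{eq:depth}
\log d\ll-m .
\end{equation}
Attach \(y''\) to \(x\) so that \((x,y'')\in\Omega\) and \(h(y'')\le h(y)\). Then attach \(x''\) to \(y''\) so that \(s(x'')\ge s(x)\). The path \(x'',y'',x,y\) is outward, so \eqref{eq:monotone} gives
\[
m'':=I(x,y'')-I(x,y')\gg m .
\]
The lower half-plane \(\{u:I(u,y'')-I(u,y')\ge m''\}\) contains \(x\), and its mass is at most \(\e^{-m''}\) by \eqref{eq:markov}. This proves \eqref{eq:depth}.

\smallskip
\noindent\emph{Step 2. A larger half-plane reaching beyond \(x'\).}
We claim that there are an integer \(N\ge r\) and a lower half-plane \(H\ni x\) such that
\begin{equation}\label{eq:NH}
d\le\e^{-N}<\rho\bigl(H\cap\{s\ge s(x')\}\bigr),
\qquad
\rho(H)\le\e^{-N/4}.
\end{equation}
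Recall that \(x'\) has conditional law \(\rho^y\) given \(y,x,y'\).

First consider the event \(r\le m/2\), and put \(k=\lfloor r\rfloor\). By \eqref{eq:rank}, for each integer \(j\ge1\), the probability that \(k=j\) and
\[
\rho^y\{j\le D<j+1,\ s\ge s(x')\}\le j^{-2}
\]
is at most \(j^{-2}\). Since \(k\gg0\) and \(\sum j^{-2}<\infty\), this possibility is negligible on outward paths. Thus \(H=\{D\ge k\}\) satisfies
\[
\rho\bigl(H\cap\{s\ge s(x')\}\bigr)\ge\e^{-k-1}k^{-2}>\e^{-2k}.
\]
Take \(N=2k\). Since \(N\le m\), \eqref{eq:depth} gives \eqref{eq:NH}.

Next consider the event \(m/2<r\le m\). Put
\[
\xi:=\rho^y\{m/2<D\le m,\ s\ge s(x')\},
\qquad
H:=\{D\ge m/2\},
\qquad
N:=\lfloor m-\log\xi\rfloor+1 .
\]
Then \(\rho(H\cap\{s\ge s(x')\})\ge\xi\e^{-m}>\e^{-N}\). By \eqref{eq:rank}, \(N-m\) is bounded in probability on this event. Since \(m\gg0\), it follows that \(N\le2m\), and so \(\rho(H)\le\e^{-N/4}\). It also follows from \eqref{eq:depth} that \(d\le\e^{-N}\). This proves \eqref{eq:NH}.

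\smallskip
\noindent\emph{Step 3. Summation.}
Let \(S(y',N,a)\) be the set in Lemma~\ref{lem:planar} for the measure \(\rho^{y'}\), with \(\eta=\e^{-N}\) and \(\theta=\e^{-N/4}\). If \eqref{eq:NH} holds and \(a_j\in[s(x),s(x')]\) for some \(j\le r\), then \(x\in S(y',N,a_j)\) and \(j\le N\).

For fixed integers \(N\) and \(j\), conditional independence and Lemma~\ref{lem:planar} give
\[
\PP\bigl[x\in S(y',N,a_j)\bigr]\le4\e^{-N/4}.
\]
Since \(r\gg0\), the probability that the path is outward and (a) fails is at most \(o(1)+\sum_{N\ge K}4N\e^{-N/4}\), for every fixed \(K\). Letting \(K\to\infty\) completes the proof.
\end{proof}

\subsection{The five-step path}

\begin{proof}[Proof of Theorem~\ref{thm:closing}]
Consider a random path \(y_0,x_1,y_1,x_2,y_2,x_3\), and let \(E\) be the event
\[
(x_1,y_1),(x_2,y_2)\in\Omega,\qquad
s(x_1)\le s(x_2)\le s(x_3),\qquad
h(y_2)\le h(y_1)\le h(y_0).
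\]
This event is not negligible. Indeed, \((x_2,y_1)\in\Omega\) has probability at least \(1/4\), and on that event the vertices \(x_1,y_2,y_0,x_3\) may be attached in turn with the required properties.

On \(E\), both paths \(x_3,y_2,x_2,y_1\) and \(x_2,y_1,x_1,y_0\) are outward. Put
\[
r:=I(x_3,y_2)-I(x_3,y_1),
\qquad
\widetilde r:=I(x_1,y_0)-I(x_2,y_0).
\]
By \eqref{eq:N}, \(r\gg0\) and \(\widetilde r\gg0\). Transposition, together with reversal of the path, preserves \(E\) and exchanges \(r\) with \(\widetilde r\). To reach a contradiction, it therefore suffices to show that
\[
E':=E\cap\{\widetilde r\le r\}
\]
is negligible. We work on \(E'\).

\smallskip
\noindent\emph{Step 1. Neighbors above and below \(y_0\).}
Attach \(v^-,v^+\) to \(x_2\) and \(w^-,w^+\) to \(x_3\) so that
\[
h(v^-)\le h(y_1)\le h(v^+),
\qquad
h(w^-)\le h(y_2)\le h(w^+).
\]
The vertex \(w^+\) is conditionally independent of \(y_2\) given \(x_3\). Lemma~\ref{lem:barrier}(b), applied to \(x_3,y_2,x_2,y_1\), gives \(h(w^+)>h(y_1)\). Both \(v^+\) and \(w^+\) are conditionally independent of \(y_1\) given \(x_2\). The same lemma, applied to \(x_2,y_1,x_1,y_0\), now gives
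\begin{equation}\label{eq:straddle}
h(v^-)\le h(y_0)\le h(v^+),
\qquad
h(w^-)\le h(y_0)\le h(w^+).
\end{equation}

\smallskip
\noindent\emph{Step 2. A large drop from \(x_2\) to \(x_3\).}
The affine functions
\[
D_1:=I(x_1,\cdot)-I(x_2,\cdot),
\qquad
D_2:=I(x_2,\cdot)-I(x_3,\cdot)
\]
are nonincreasing in the first coordinate. Applying \eqref{eq:N} to the paths \(x_1,y_1,x_2,v^\pm\) and \(x_3,y_2,x_2,v^\pm\), we obtain \(D_1(v^\pm)\ll0\ll D_2(v^\pm)\).

By \eqref{eq:straddle}, some \(v\in[v^-,v^+]\) has \(h(v)=h(y_0)\). Since \(D_1(v)<0<\widetilde r=D_1(y_0)\), we have \(s(y_0)<s(v)\). Hence \(D_2(y_0)\ge D_2(v)\gg0\), that is,
\begin{equation}\label{eq:drop}
I(x_3,y_0)\ll I(x_2,y_0).
\end{equation}

\smallskip
\noindent\emph{Step 3. Such a drop is impossible.}
For \(j\ge1\), let \(a_j\) be the largest value of \(s(u)\) among the atoms \(u\) of \(\gamma_1\) with
\[
\lfloor I(x_1,y_0)-I(u,y_0)\rfloor=j .
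\]
Put \(a_j=0\) if there is no such atom. The \(a_j\) depend only on \(x_1\) and \(y_0\), so they are conditionally independent of \(x_2\) given \(y_1\).

For \(j=\lfloor\widetilde r\rfloor\), we have \(1\le j\le r\) and \(a_j\ge s(x_2)\). Lemma~\ref{lem:barrier}(a), applied to \(x_3,y_2,x_2,y_1\), shows that \(a_j>s(x_3)\). Thus there is a point \(u\) with
\[
s(u)>s(x_3),\qquad I(u,y_0)\ge I(x_2,y_0)-1 .
\]
Choose \(z\in[x_2,u]\) with \(s(z)=s(x_3)\). We can make \(z\) a function of the six original vertices, setting \(z=x_3\) when no such choice exists. Concavity and \eqref{eq:drop} give
\[
I(z,y_0)\ge I(x_2,y_0)-1\gg I(x_3,y_0).
\]
The affine function \(I(z,\cdot)-I(x_3,\cdot)\) depends only on the second coordinate. By \eqref{eq:straddle},
\[
\max_\pm\bigl(I(z,w^\pm)-I(x_3,w^\pm)\bigr)\gg0 .
\]
On the other hand, given the six original vertices, each of \(w^\pm\) has law \(\rho_{x_3}\). By \eqref{eq:markov}, this maximum is at least \(K\) with probability at most \(2\e^{-K}\), for every \(K\).

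Hence the event on which we are working is negligible. By the attachment principle, so is \(E'\).
\end{proof}

%================================================
\section{Boundedness of the maximal Fock projection}\label{sec:bounded}
%================================================

We first convert the closing theorem into the existence of a flat block (Proposition~\ref{prop:structure}). For the coupling defined by extremal functions, such a block gives an exponential test function (Proposition~\ref{prop:test}). A dilation argument then removes the a priori assumption that the operator is bounded.

\subsection{Flat blocks}

\begin{lemma}\label{lem:flat}
There are absolute constants \(\kappa,M>0\) such that every Gibbs coupling that is \(K_0\)-closing in \(y\) has a \(\kappa\)-block \((A,B)\) in which \(B\) is \(M\)-flat.
\end{lemma}

\begin{proof}
Put
\[
\Theta(y,y'):=\int\min\{\e^{I(u,y)},\e^{I(u,y')}\}\,d\gamma_1(u).
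\]
For a random path \(y,x,y'\), the hypothesis gives \(\mathbb E\,\Theta(y,y')\ge\e^{-K_0}/K_0\). Let \(\varepsilon=\frac14(\e^{-K_0}/K_0)^7\), and take \(M\) from Lemma~\ref{lem:center}.

For \(\mathbf x=(x_1,\dots,x_7)\), let \(F(\mathbf x,y)=\prod_{j}\e^{I(x_j,y)}\) if \eqref{eq:center} holds, and \(F(\mathbf x,y)=0\) otherwise. Then
\[
\int F(\mathbf x,y)\,d\gamma_1^{\otimes7}\le1,
\qquad
\int\min\{F(\mathbf x,y),F(\mathbf x,y')\}\,d\gamma_1^{\otimes7}\ge\Theta(y,y')^7-2\varepsilon .
\]
Take expectations and use Jensen's inequality. In terms of the level sets \(B_{\mathbf x,c}=\{y:F(\mathbf x,y)>c\}\), \(c>0\), we obtain
\[
\iint\gamma_2(B_{\mathbf x,c})\,dc\,d\gamma_1^{\otimes7}\le1,
\qquad
\iint\PP[y,y'\in B_{\mathbf x,c}]\,dc\,d\gamma_1^{\otimes7}\ge2\varepsilon .
\]
Hence one of these sets, \(B_0=B_{\mathbf x,c}\), satisfies
\[
\int\rho_x(B_0)^2\,d\gamma_1(x)=\PP[y,y'\in B_0]\ge2\varepsilon\gamma_2(B_0)>0 .
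\]
By \eqref{eq:center}, \(B_0\) is \(M\)-flat, with
\[
\ell(v)=\overline{\mathbf x}\cdot v-\Phi(\overline{\mathbf x})-\sup I(\overline{\mathbf x},\cdot).
\]

Let \(A_0=\{x:\rho_x(B_0)\ge\varepsilon\}\). The complement of \(A_0\) contributes at most \(\varepsilon\gamma_2(B_0)\) to \(\int\rho_x(B_0)^2\,d\gamma_1\). Therefore
\[
\gamma(A_0\times B_0)\ge\varepsilon\max\{\gamma_1(A_0),\gamma_2(B_0)\},
\]
and Lemma~\ref{lem:prune} applies with \(\kappa=\varepsilon/3\).
\end{proof}

\begin{proposition}\label{prop:structure}
There is an absolute constant \(L\ge1\) with the following property. Let \(\gamma\) be a Gibbs coupling, and suppose that \(\gamma(A_0\times B_0)\ge1/2\). After possibly exchanging the roles of \(x\) and \(y\), there are a \((1/L)\)-block \((A,B)\) inside \(A_0\times B_0\) and a point \(x_0\in A\) such that \(B\) is \(L\)-flat and
\begin{equation}\label{eq:G}
\int G(x,y)\,\e^{I(x_0,y)}\,d\gamma(x,y)\ge\frac1L,
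\end{equation}
where
\[
G(x,y):=\rho_x\{y'\in B:I(x_0,y')\ge I(x_0,y)-L\}.
\]
\end{proposition}

\begin{proof}
Lemma~\ref{lem:prune} gives a \((1/5)\)-block \((A_1,B_1)\) inside \(A_0\times B_0\). Given \((A_j,B_j)\), the normalized restriction of \(\gamma\) to this block is \(K_0\)-closing in one of the variables, by Theorem~\ref{thm:closing}. Lemma~\ref{lem:flat}, or its version with the variables exchanged, gives a smaller block \((A_{j+1},B_{j+1})\) that is flat in that variable. By (R1) and (R2), the block and flatness constants with respect to \(\gamma\) are absolute for \(j\le3\).

Among the stages \(j=1,2,3\), the same variable occurs twice. We may suppose that it is \(y\). Let \((A,B)\) be the block at the later of these two stages. It is a \(\kappa\)-block for an absolute \(\kappa\), the set \(B\) is flat with an absolute constant, and the restricted coupling \(\gamma'\) is \(K_0\)-closing in \(y\).

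Choose \(x_0\in A\) so that the closing event for \(\gamma'\) has probability at least \(1/K_0\) given \(x'=x_0\). Inside the block, each transition probability of \(\gamma\) is at least \(\kappa\) times that of \(\gamma'\). By (R3), the \(\gamma\)-path \(x_0,y,x,y'\) started at \(x_0\) satisfies
\[
y'\in B,\qquad I(x_0,y')\ge I(x_0,y)-K_0-\log(1/\kappa)
\]
with probability at least \(\kappa^3/K_0\). Its middle edge has law \(\e^{I(x_0,y)}d\gamma(x,y)\). This gives \eqref{eq:G} when \(L\) is large enough.
\end{proof}

\subsection{Extremal functions and exponential tests}\label{subsec:extremal}

Let \(\sigma_0,\mu_0\) be nonzero finite measures with compact support, and let \(\Lambda_0\) be the norm of \(T_{\sigma_0}:L^p(\sigma_0)\to L^q(\mu_0)\). This operator is positive and compact. Hence there are nonnegative unit vectors \(f\in L^p(\sigma_0)\) and \(g\in L^{q'}(\mu_0)\) with \(\int g\,T_{\sigma_0}f\,d\mu_0=\Lambda_0\). The case of equality in H\"older's inequality gives
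\begin{equation}\label{eq:EL}
T_{\sigma_0}f=\Lambda_0g^{q'-1},
\qquad
T_{\mu_0}g=\Lambda_0f^{p-1}.
\end{equation}
We use these identities to define \(f\) and \(g\) as positive functions on all of \(\R^2\).

The \emph{extremal coupling} is the Gibbs coupling with \(\nu_1=\Lambda_0^{-1/2}g\mu_0\) and \(\nu_2=\Lambda_0^{-1/2}f\sigma_0\). By \eqref{eq:EL},
\begin{equation}\label{eq:extremal}
\e^\Phi=\Lambda_0^{1/2}g^{q'-1},\qquad
\e^\Psi=\Lambda_0^{1/2}f^{p-1},\qquad
\gamma_1=g^{q'}\mu_0,\qquad
\gamma_2=f^p\sigma_0 .
\end{equation}
For \(H\ge0\), put \(\mathcal EH(x):=\int H\,d\rho_x\). Then \(T_{\sigma_0}(fH)=\Lambda_0g^{q'-1}\mathcal EH\), so that
\begin{equation}\label{eq:conjugation}
\norm{T_{\sigma_0}(fH)}_{L^q(\mu_0)}=\Lambda_0\norm{\mathcal EH}_{L^q(\gamma_1)},
\qquad
\norm{fH}_{L^p(\sigma_0)}=\norm H_{L^p(\gamma_2)} .
\end{equation}

\begin{proposition}\label{prop:test}
Let \(1<p\le q<\infty\), let \(\sigma,\mu\) be admissible, and suppose that \(T_\sigma:L^p(\sigma)\to L^q(\mu)\) has finite norm \(\Lambda\). Let \(\sigma_0,\mu_0\) be nonzero restrictions of \(\sigma,\mu\) to compact sets, and put \(\Gamma=\Lambda/\Lambda_0\). Then there is \(a\in\R^2\) such that
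\[
\norm{T_{\sigma_0}e_a}_{L^q(\mu_0)}\gtrsim\Gamma^{1-p'}\Lambda_0\norm{e_a}_{L^p(\sigma)}
\]
or
\[
\norm{T_{\mu_0}e_a}_{L^{p'}(\sigma_0)}\gtrsim\Gamma^{1-q}\Lambda_0\norm{e_a}_{L^{q'}(\mu)} .
\]
\end{proposition}

\begin{proof}
Let \(\gamma\) be the extremal coupling of \(\sigma_0,\mu_0\). By \eqref{eq:EL} and the boundedness of the adjoint, \(\norm f_{L^p(\sigma)}\le\Gamma^{p'-1}\). Put
\[
W(x):=\int\e^{I(x,y)}f(y)^p\,d\sigma(y)=\frac{T_\sigma f(x)}{\Lambda_0g(x)^{q'-1}} .
\]
Then
\[
\norm W_{L^q(\gamma_1)}=\Lambda_0^{-1}\norm{T_\sigma f}_{L^q(\mu_0)}\le\Gamma^{p'},
\]
so \(A_0=\{W\le4\Gamma^{p'}\}\) has \(\gamma_1(A_0)\ge3/4\). Define \(B_0\) in the dual way. Then \(\gamma(A_0\times B_0)\ge1/2\), and Proposition~\ref{prop:structure} applies. By duality, we may assume that it does so without exchanging the variables.

Let \(\ell\le\Psi\) be an affine function with \(\Psi\le\ell+L\) on \(B\). Define \(H>0\) by
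\[
H(y)^p:=\exp\bigl(I(x_0,y)+(p'-1)(\ell(y)-\Psi(y))\bigr).
\]
The function \(\log H\) is the sum of an affine function and \(-(p'-1)\Psi\). By \eqref{eq:extremal}, \(\log f\) is the sum of a constant and \((p'-1)\Psi\). Hence \(fH\) is a positive multiple of some \(e_a\). Since \(\ell\le\Psi\) and \(x_0\in A_0\),
\begin{equation}\label{eq:upper}
\norm{fH}_{L^p(\sigma)}^p\le W(x_0)\le4\Gamma^{p'} .
\end{equation}

For every \(y'\) in the set defining \(G(x,y)\), we have \(H(y')^p\ge\e^{I(x_0,y)-p'L}\). Therefore
\[
\mathcal EH(x)^p\ge\e^{-p'L}G(x,y)^p\,\e^{I(x_0,y)}
\qquad\text{for all }x,y .
\]
Integrate with respect to \(\gamma\). Since \(\e^{I(x_0,y)}d\gamma\) is a probability measure, Jensen's inequality and \eqref{eq:G} yield
\[
\norm{\mathcal EH}_{L^q(\gamma_1)}\ge\norm{\mathcal EH}_{L^p(\gamma_1)}\ge\e^{-p'L/p}/L .
\]
Together with \eqref{eq:conjugation} and \eqref{eq:upper}, this gives the first alternative.
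\end{proof}

\subsection{Sufficiency of the testing conditions}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
The lower bound for the operator norm is immediate. If the norm is known to be finite, choose restrictions to large discs so that \(\Gamma\le2\). Proposition~\ref{prop:test} then gives the a priori estimate
\begin{equation}\label{eq:apriori}
\norm{T_\sigma}_{L^p(\sigma)\to L^q(\mu)}\lesssim\mathfrak T .
\end{equation}

Now assume only that \(\mathfrak T<\infty\). Let \(x_*\) be the barycenter of \(\mu\). Translating \(\mu\) by \(-x_*\) and replacing \(\sigma\) by \(e_{x_*}^{p'}\sigma\) changes neither the operator norm nor \(\mathfrak T\). We may thus assume that \(x_*=0\).

Let \(V\) be the linear span of the support of \(\mu\). If \(V=\{0\}\), the operator is bounded and \eqref{eq:apriori} applies, so assume \(V\ne\{0\}\). For \(0<\theta<1\), let \(\mu_\theta\) be the image of \(\mu\) under \(x\mapsto\theta x\). It is again admissible.

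\smallskip
\noindent\emph{Step 1. The dilated operator is bounded.}
In this step, constants may depend on \(\theta\) and on the measures. The function \(\psi(b)\) depends only on the projection of \(b\) onto \(V\). Since \(\mu\) is centered, the origin is interior, relative to \(V\), to the convex hull of its support. Hence \(\psi(b)\ge c\abs b-C\) on \(V\), with \(c>0\).

Let \(x,b,u\in V\) with \(\abs u\le1\) and \(x\cdot u\ge0\), and put \(b'=\theta b+(1-\theta)u\). Convexity gives \(\psi(b')\le\theta\psi(b)+C\), so
\[
\theta x\cdot b-\psi(b)\le x\cdot b'-\psi(b')/\theta+C .
\]
These points \(b'\) fill at least half of a ball of radius \(1-\theta\) in \(V\). Consequently,
\[
\e^{q\psi^*(\theta x)}\le C\int_V\e^{qx\cdot b'-q\psi(b')/\theta}\,db' .
\]
Integration in \(x\) gives
\[
\int\e^{q\psi^*}d\mu_\theta\le C\int_V\e^{-q(1/\theta-1)\psi(b')}\,db'<\infty .
\]
By H\"older's inequality and Lemma~\ref{lem:legendre},
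\[
\abs{T_\sigma f}\le\e^{\varphi}\norm f_{L^p(\sigma)}\le\mathfrak T\,\e^{\psi^*}\norm f_{L^p(\sigma)} .
\]
Thus \(T_\sigma:L^p(\sigma)\to L^q(\mu_\theta)\) is bounded.

\smallskip
\noindent\emph{Step 2. The testing conditions survive dilation.}
Put \(m=\sigma(\R^2)^{1/p'}\mu(\R^2)^{1/q}\). The function \(F=T_\sigma e_a\) is log-convex, so \(F(\theta x)\le F(x)^\theta F(0)^{1-\theta}\). H\"older's inequality gives
\[
\norm F_{L^q(\mu_\theta)}
\le\norm F_{L^q(\mu)}^\theta\bigl(F(0)\mu(\R^2)^{1/q}\bigr)^{1-\theta}
\le\mathfrak T^\theta m^{1-\theta}\norm{e_a}_{L^p(\sigma)} .
\]
The same argument applies to the adjoint, because
\[
T_{\mu_\theta}e_a(y)=(T_\mu e_{\theta a})(\theta y),
\qquad
\norm{e_a}_{L^{q'}(\mu_\theta)}=\norm{e_{\theta a}}_{L^{q'}(\mu)} .
\]

\smallskip
\noindent\emph{Step 3. Passage to the limit.}
Apply \eqref{eq:apriori} to the pair \(\sigma,\mu_\theta\). For \(f\ge0\), we obtain
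\[
\Bigl(\int T_\sigma f(\theta x)^q\,d\mu(x)\Bigr)^{1/q}
\lesssim\mathfrak T^\theta m^{1-\theta}\norm f_{L^p(\sigma)} .
\]
Let \(\theta\to1\) and apply Fatou's lemma in both variables.
\end{proof}

\subsection{The explicit condition}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Suppose that \(T_\sigma\) is bounded. Apply Lemma~\ref{lem:legendre} to the restrictions of \(\sigma\) to large discs. Monotone convergence gives \eqref{eq:legendre}, with \(C_0\) equal to the operator norm.

Conversely, assume \eqref{eq:legendre}. This condition passes to restrictions of \(\sigma\) and \(\mu\). By monotone convergence, we may therefore assume that both measures have compact support. Then \(\varphi\) and \(\psi\) are finite convex functions, and taking Legendre transforms shows that
\[
\varphi\le\psi^*+\log C_0
\quad\Longleftrightarrow\quad
\psi\le\varphi^*+\log C_0 .
\]
Thus the hypothesis is invariant under duality.

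Let \(\Lambda_0\) be the operator norm and \(\gamma\) the extremal coupling. By Proposition~\ref{prop:structure} and duality, we may assume that there is a \((1/L)\)-block \((A,B)\) in which \(B\) is \(L\)-flat. Taking \(H=\chi_B\) in \eqref{eq:conjugation}, we obtain
\[
L^{-1}\gamma_1(A)^{1/q}\le\norm{\mathcal E\chi_B}_{L^q(\gamma_1)}\le\gamma_2(B)^{1/p}.
\]
Also \(\gamma_1(A)\ge\gamma(A\times B)\ge\gamma_2(B)/L\). Since \(p<q\), these inequalities force \(\gamma_2(B)\gtrsim1\).

Let \(\ell\le\Psi\) be affine with \(\Psi\le\ell+L\) on \(B\), and let \(a\) be its gradient. Then \(I(a,\cdot)=\ell-\Psi+c\) for a constant \(c\), and
\[
1\ge\rho_a(B)\ge\e^{c-L}\gamma_2(B).
\]
Hence \(\e^{I(a,b)}\le\e^c\lesssim1\) for all \(b\). H\"older's inequality gives \(\e^\Phi\le\Lambda_0^{-1/2}\e^\varphi\) and \(\e^\Psi\le\Lambda_0^{-1/2}\e^\psi\). Therefore
\[
\Lambda_0\,\e^{a\cdot b-\varphi(a)-\psi(b)}\le\e^{I(a,b)}\lesssim1 .
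\]
Taking the supremum over \(b\), we conclude that \(\Lambda_0\lesssim\e^{\varphi(a)-\psi^*(a)}\le C_0\).
\end{proof}

%================================================
\section{Compactness of the maximal Fock projection}\label{sec:compact}
%================================================

We prove Theorem~\ref{thm:compact}. Throughout this section, \(\sigma\) and \(\mu\) are admissible and nondegenerate.

\subsection{Necessary conditions}

Lemma~\ref{lem:nondegenerate} gives \(\norm{e_a}_{L^p(\sigma)}\ge c_R\e^{R\abs a}\) for every \(R\). Thus the unit vectors \(e_a/\norm{e_a}_{L^p(\sigma)}\) tend to zero locally uniformly as \(\abs a\to\infty\), and hence weakly in \(L^p(\sigma)\). If \(T_\sigma\) is compact, it follows that \(\tau(a)\to0\). The adjoint is then compact too, so \(\widetilde\tau(a)\to0\).

\subsection{Sufficient conditions}

Suppose that \(\tau\) and \(\widetilde\tau\) vanish at infinity. Their numerators are convex functions of \(a\) that are finite outside a disc, so they are finite and continuous everywhere. Their denominators are positive and continuous. Hence \(\mathfrak T<\infty\), and \(T_\sigma\) has finite norm \(\Lambda\) by Theorem~\ref{thm:bounded}.

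Let \(Q_R\) denote multiplication by \(\chi_{\{\abs x\ge R\}}\). The map \(x\mapsto e_x\) is continuous into \(L^{p'}(\sigma)\), and \(\mu\) is finite. By the Arzel\`a--Ascoli theorem, \((1-Q_R)T_\sigma\) is compact. By duality, so is \(T_\sigma(1-Q_R)\). It therefore suffices to show that the decreasing quantity \(\norm{Q_RT_\sigma Q_R}\) tends to zero.

Suppose instead that it exceeds some \(\varepsilon>0\) for all \(R\). Then, for each \(R\), there are restrictions \(\sigma_0,\mu_0\) to compact subsets of \(\{\abs x\ge R\}\) with \(\Lambda_0\ge\varepsilon\). Apply Proposition~\ref{prop:test}. By duality, we may assume that the first alternative occurs along a sequence \(R\to\infty\). We obtain points \(a_R\), and \(c>0\) independent of \(R\), such that
\[
c\norm{e_{a_R}}_{L^p(\sigma)}
\le\norm{T_{\sigma_0}e_{a_R}}_{L^q(\mu_0)}
\le\Lambda\norm{Q_Re_{a_R}}_{L^p(\sigma)} .
\]
The first inequality gives \(\tau(a_R)\ge c\), so the points \(a_R\) stay bounded. The left side is then bounded below, while the right side tends to zero by admissibility. This contradiction proves Theorem~\ref{thm:compact}.\qed

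%================================================
\section{A transfer principle and the limits of the classification}\label{sec:transfer}
%================================================

\subsection{Gaussian integral operators}

Since the measures in Theorem~\ref{thm:bounded} may be singular, the theorem applies to any kernel whose logarithm has rank two, apart from terms that depend on one variable only.

Let \((X,\mu)\) and \((Y,\sigma)\) be measure spaces. Let \(u,v\) be positive measurable functions on \(X,Y\), and let \(F:X\to\R^2\) and \(G:Y\to\R^2\) be measurable. Define
\[
Sf(z):=u(z)\int_Y\e^{F(z)\cdot G(w)}v(w)f(w)\,d\sigma(w),
\]
and let \(S^*\) be the operator with the transposed kernel.

\begin{theorem}[Transfer principle]\label{thm:transfer}
Let \(1<p\le q<\infty\), and suppose that the image measures \(\sigma'=G_*(v^{p'}\sigma)\) and \(\mu'=F_*(u^q\mu)\) are admissible. Then
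\[
\norm S_{L^p(\sigma)\to L^q(\mu)}\asymp
\sup_{a\in\R^2}\frac{\norm{S(v^{p'-1}\e^{a\cdot G})}_{L^q(\mu)}}{\norm{v^{p'-1}\e^{a\cdot G}}_{L^p(\sigma)}}
+\sup_{a\in\R^2}\frac{\norm{S^*(u^{q-1}\e^{a\cdot F})}_{L^{p'}(\sigma)}}{\norm{u^{q-1}\e^{a\cdot F}}_{L^{q'}(\mu)}} .
\]
If \(p<q\), then \(S\) is bounded if and only if \(\sigma',\mu'\) satisfy \eqref{eq:legendre} with \(t=1\).
\end{theorem}

\begin{proof}
Write \(f=v^{p'-1}f_1\), so that \(\norm f_{L^p(\sigma)}=\norm{f_1}_{L^p(v^{p'}\sigma)}\). Let \(f_2\circ G\) be the conditional expectation of \(f_1\) given \(G\), with respect to the finite measure \(v^{p'}\sigma\). Then
\[
Sf=u\cdot(T_{\sigma'}f_2)\circ F .
\]
Conditional expectation is a contraction that fixes functions of \(G\). Hence \(S\) has the same norm as \(T_{\sigma'}:L^p(\sigma')\to L^q(\mu')\), and the displayed quotients are the testing ratios of that operator. Apply Theorems~\ref{thm:bounded} and~\ref{thm:explicit}.
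\end{proof}

This covers every positive Gaussian kernel on \(\R^2\times\R^2\), including the Mehler kernel. It also covers the heat extension from the line to the upper half-plane. We record the case of the Berezin transform, which is the heat operator of the plane at a fixed time. Put
\[
g_a(w):=\e^{-t\abs{w-a}^2},
\qquad
B_\sigma f(z):=\int g_z\,f\,d\sigma .
\]

\begin{corollary}[Berezin transforms]
Let \(1<p\le q<\infty\), and let \(\sigma,\mu\) be nonzero measures on \(\C\) with \(g_a\in L^{p'}(\sigma)\cap L^q(\mu)\) for all \(a\). Then \(B_\sigma:L^p(\sigma)\to L^q(\mu)\) is bounded if and only if, for some \(C\) and all \(a\),
\[
\norm{B_\sigma g_a^{p'-1}}_{L^q(\mu)}\le C\norm{g_a}_{L^{p'}(\sigma)}^{p'-1},
\qquad
\norm{B_\mu g_a^{q-1}}_{L^{p'}(\sigma)}\le C\norm{g_a}_{L^q(\mu)}^{q-1}.
\]
If \(p<q\), it is bounded if and only if
\[
\sup_{a\in\C}\ \inf_{b\in\C}\ \e^{t\abs{a-b}^2}\norm{g_a}_{L^{p'}(\sigma)}\norm{g_b}_{L^q(\mu)}<\infty .
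\]
\end{corollary}

\begin{proof}
Take \(u=v=g_0\) and \(F(z)=G(z)=\sqrt{2t}\,z\) in Theorem~\ref{thm:transfer}.
\end{proof}

\begin{remark}
For the Laplace transform on a quadrant, the natural measures need not be admissible. Theorem~\ref{thm:explicit} applies to all locally finite measures as it stands. When \(p=q\), apply Theorem~\ref{thm:bounded} to the restrictions to discs. This shows that boundedness is equivalent to uniform testing of the operator and its adjoint on the functions \(e_a\chi_{\{\abs w\le R\}}\).
\end{remark}

\subsection{Sharpness}

\begin{proposition}\label{prop:sharp}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item For \(p=q=2\), there are admissible measures on \(\C^2\), and hence on every \(\C^n\) with \(n\ge2\), for which \(\mathfrak T<\infty\) but \(T_\sigma\) is unbounded.
\item For \(1<p=q<\infty\), there are locally finite measures on \(\C\) that satisfy \eqref{eq:legendre} but for which \(T_\sigma\) is unbounded.
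\end{enumerate}
\end{proposition}

\begin{proof}
(a) Identify \(\R^3\) with the symmetric \(2\times2\) matrices under the trace inner product. Let \(\mu_N\) and \(\sigma_N\) be the images of area measure on \(\{1\le\abs w<2^N\}\subset\R^2\) under \(w\mapsto ww^{\mathsf T}\) and \(w\mapsto-ww^{\mathsf T}\). The operator and its adjoint both become
\[
S_Nf(z)=\int_{1\le\abs w<2^N}\e^{-(z\cdot w)^2}f(w)\,dA(w),
\]
acting on even functions on the annulus. The test functions become \(\e^Q\), where \(Q\) is a real quadratic form.

The mean of the kernel over the circle \(\abs w=r\) is comparable to \(1/(r\abs z)\). Testing on \(f(w)=1/\abs w\) therefore gives \(\norm{S_N}\gtrsim N\).

Let \(M_2(f,r)\) be the quadratic mean of \(f\) on that circle. For \(0\le j<N\), let \(m_j\) be the \(L^2\) norm of \(f\) on \(\{2^j\le\abs w<2^{j+1}\}\). Minkowski's inequality and Young's inequality on the circle give
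\[
\norm{S_Nf}_2\lesssim\sqrt N\int_1^{2^N}M_2(f,r)\,dr\lesssim\sqrt N\sum_jm_j .
\]
Now let \(f=\e^Q\), where \(Q\) has eigenvalues \(c\) and \(c-b\), with \(b\ge0\). Then
\[
M_2(f,r)\asymp\e^{cr^2}(1+br^2)^{-1/4}.
\]
It follows that, for \(k\ge0\),
\[
m_{j+k}\gtrsim2^{k/2}m_j\quad\text{if }c\,4^{j+k}\ge-1,
\qquad
m_{j+k}\lesssim2^k\e^{-4^k}m_j\quad\text{if }c\,4^j<-1 .
\]
Hence \(\sum m_j\lesssim\max m_j\le\norm f_2\). After multiplying both measures by \(N^{-1/2}\), we obtain pairs whose testing constants are bounded and whose norms are \(\gtrsim\sqrt N\).

Finally, on \(\R^3\times\R=\C^2\), put
\[
\sigma:=\sum_NN^{-1/2}\e^{-R_N^2}\,\sigma_N\otimes\delta_{R_N},
\qquad
\mu:=\sum_NN^{-1/2}\e^{-R_N^2}\,\mu_N\otimes\delta_{R_N}.
\]
Up to unitary maps, \(T_\sigma\) is a block matrix with diagonal blocks \(N^{-1/2}S_N\). Its \((M,N)\) block is \(\e^{-(R_M-R_N)^2/2}\) times a Hilbert--Schmidt operator that does not depend on the sequence \((R_N)\).

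If \(R_N\) grows fast enough, the measures are admissible and the off-diagonal part is bounded. An exponential restricts on each block to a multiple of an exponential. Thus \(\mathfrak T<\infty\), although \(T_\sigma\) is unbounded.

\smallskip
(b) Let \(\sigma\) be the image of Lebesgue measure on \(\R\) under \(\xi\mapsto(\xi,-\xi^2/2)\). Let \(\mu\) be the image of
\[
\e^{-p\omega\eta^2/2}\omega^{p/2-1}\,d\eta\,d\omega,
\qquad\eta\in\R,\ \omega>0,
\]
under \((\eta,\omega)\mapsto(\omega\eta,\omega)\). Both measures are locally finite, since \(p>1\). Gaussian integration gives
\[
\varphi(\omega\eta,\omega)=\frac{\omega\eta^2}2-\frac{\log\omega}{2p'}+c_1,
\qquad
\psi\Bigl(\eta,-\frac{\eta^2}2-\frac1\omega\Bigr)=\frac{\log\omega}{2p'}+c_2 .
\]
The two arguments have inner product \(\omega\eta^2/2-1\). Thus \(\varphi\le\psi^*+C\) on the open upper half-plane. Taking \(\eta=0\) and \(\omega\to0\) in the second formula shows that \(\psi^*=\infty\) elsewhere. Hence \eqref{eq:legendre} holds. On the other hand,
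\[
\norm{T_\sigma f}_{L^p(\mu)}^p
=\int_0^\infty\!\int_\R\Bigl|\,\omega^{1/2}\int_\R\e^{-\omega(\eta-\xi)^2/2}f(\xi)\,d\xi\Bigr|^p\,d\eta\,\frac{d\omega}\omega .
\]
As \(\omega\to\infty\), the integral in \(\eta\) tends to \((2\pi)^{p/2}\norm f_p^p\). The whole expression is therefore infinite whenever \(f\ne0\).
\end{proof}

\begin{remark}\label{rem:fourier}
For Gaussian weights, \(P_t\) and \(P_t^+\) are bounded simultaneously \cite{FT}. This fails for general measures. If \(\mu\) lives on the real axis and \(\sigma\) on the imaginary axis, then \(K_t(\xi,i\eta)=\e^{-it\xi\eta}\). The two-measure problem for the analytic kernel therefore contains the two-weight problem for the Fourier transform. For length measure on both axes and \(p=q=2\), the analytic kernel defines a bounded operator by Plancherel's theorem, while its modulus does not.
\end{remark}

\end{document}
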